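# The number of principal polarizations of a complex abelian variety

Claude

*Autonomous unpublished manuscript*

## Introduction.

This paper is about the number $\pi(X)$ of principal polarizations of a complex abelian variety $X$, counted up to automorphisms of $X$. Narasimhan and Nori [11] proved that this number is finite. It cannot be bounded in terms of $g=\dim(X)$: by work of Hayashida and Nishi [4], [5], it is unbounded on products of two elliptic curves.

For *simple* abelian varieties the question is more delicate. Lange [9] expressed $\pi(X)$ in terms of units of $\operatorname{End}(X)$ and found simple examples with $\pi(X)>1$. Rotger [14] computed $\pi(X)$ when $\operatorname{End}(X)$ is a maximal order in a totally indefinite quaternion algebra of rank $2g$. He deduced that $\pi$ is unbounded on simple abelian varieties of any even dimension, and he showed that $\pi(X)\le 2^{g-1}$ if $X$ is simple and $g$ is odd and square-free. In the remaining dimensions $g=9,25,27,45,\ldots$ he conjectured that $\pi$ is unbounded.

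We prove this conjecture. We also determine the supremum of $\pi$ on every isogeny class, and the order of magnitude of $\pi(X)$ for every principally polarized $X$. Write
$$X\sim Y_1^{m_1}\times\cdots\times Y_r^{m_r},$$
with the $Y_j$ simple and pairwise non-isogenous. Three cases play a special role. (For the Albert types see (1.2).)

(a) Some multiplicity $m_j$ is at least 2.

(b) Some $Y_j$ is of Type II.

(c) Some $Y_j$ is of Type IV and has a non-commutative endomorphism algebra.

**(0.1) Theorem.** *Let $X$ be a complex abelian variety with Picard number $\rho$.*

(i) *In each of the cases* (a), (b) *and* (c), *the function $\pi$ is unbounded on the isogeny class of $X$.*

(ii) *In all other cases the maximum of $\pi$ on the isogeny class of $X$ equals $2^{\rho-r}$.*

**(0.2) Theorem.** *Let $g$ be a positive integer.*

(i) *If $g$ is odd and square-free, the maximum of $\pi$ on simple complex abelian varieties of dimension $g$ equals $2^{g-1}$.*

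(ii) *If $g$ is even or not square-free, there is a simple abelian variety of dimension $g$ over $\overline{\mathbb Q}$ on whose isogeny class $\pi$ is unbounded.*

(iii) *If $g$ is odd and not square-free, $\pi$ is also unbounded on the simple abelian varieties of dimension $g$ over $\overline{\mathbb Q}$ whose endomorphism ring is a maximal order.*

The upper bound in (i) is Rotger's; the new point there is that it is attained. Each of (ii) and (iii) settles his conjecture.

For the quantitative result, fix a principal polarization $\varphi$ of $X$, with Rosati involution $\dagger$. Write $D=\operatorname{End}^0(X)=D_1\times\cdots\times D_r$, where $D_j=\operatorname{End}^0(Y_j^{m_j})$. Call $D_j$ *definite* if it is a totally definite quaternion algebra. Let $\mathfrak h\subset D$ be the space of elements $x=(x_j)$ such that $x^\dagger=-x$, every $x_j$ has reduced trace zero, and $x_j=0$ whenever $D_j$ is definite.

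Let $\operatorname{tr}$ be the trace on $H_1(X,\mathbb Q)$. We write $\mathfrak d$ and $\Delta$ for the absolute values of the discriminants of the form $\operatorname{tr}(xy)$ on $\operatorname{End}(X)$ and on $\mathfrak h\cap\operatorname{End}(X)$, respectively. If $\mathfrak h=0$ then $\Delta=1$.

**(0.3) Theorem.** *For every $g$ and every $\varepsilon>0$ there is a constant $c$ such that every principally polarized complex abelian variety $X$ of dimension $g$ satisfies*
$$c^{-1}\,\mathfrak d^{-\varepsilon}\,\Delta^{1/2}\ \le\ \pi(X)\ \le\ c\,\mathfrak d^{\varepsilon}\,\Delta^{1/2}.$$

No assumption is made on the order $\operatorname{End}(X)$. In the cases treated in [4] and [14], estimates of this kind follow from the class number formulas given there. The constant $c$ is ineffective, because we use the Brauer–Siegel theorem. The proofs of (0.1) and of parts (i) and (ii) of (0.2) do not depend on (0.3).

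Our method is to compare $\pi(X)$ with the class number of the group with Lie algebra $\mathfrak h$. The use of strong approximation for this purpose is familiar from the work of Ibukiyama, Katsura and Oort [6] on products of supersingular elliptic curves. Here it is applied to arbitrary orders, which we then shrink by isogenies.

Section 1 translates the problem into one about units. In §2 we construct isogenous varieties with small endomorphism rings. The comparison with class numbers is made in §3, and these are estimated in §4. In §5 we construct the required varieties of Type IV. The three theorems are deduced in §6.

## §1. Polarizations and positive units.

**(1.1)** Let $X$ be a complex abelian variety of dimension $g$. We put $\Lambda=H_1(X,\mathbb Z)$ and $V=\Lambda\otimes\mathbb Q$, and regard $D=\operatorname{End}^0(X)$ as a subalgebra of $\operatorname{End}(V)$. Then
$$O:=\operatorname{End}(X)=\{x\in D\mid x\Lambda\subset\Lambda\}.$$
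We write $O_p=O\otimes\mathbb Z_p$ and $\widehat O=\prod_pO_p$. Any other lattice $\Lambda'\subset V$ defines an abelian variety $V_{\mathbb R}/\Lambda'$ isogenous to $X$, with the same algebra $D$.

We identify a polarization with its Riemann form $\varphi$. It is principal precisely when $\Lambda$ is self-dual for $\varphi$. Every isogeny class contains a principally polarized variety. The Rosati involution is defined by $\varphi(xv,w)=\varphi(v,x^\dagger w)$. The form $\operatorname{tr}(x^\dagger x)$ is positive definite, so an order of $D$ has only finitely many elements with $x^\dagger x=1$.

The letter $C$ denotes positive constants that depend only on $g$; its value may change from line to line. For instance, by Minkowski's theorem every finite subgroup of $\mathrm{GL}_{2g}(\mathbb Q)$ has order at most $C$.

**(1.2)** Suppose that $X$ is simple. Let $E$ be the centre of $D$, let $F\subset E$ be the totally real subfield fixed by $\dagger$, and put $e_0=[F:\mathbb Q]$ and $d^2=[D:E]$. The Picard number $\rho$ is the dimension of the space of $\dagger$-symmetric elements of $D$. By [10], §21, there are four possibilities.

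| Type | $D$ | $\rho$ | restriction |
|---|---|---|---|
| I | $F$ | $e_0$ | $e_0$ divides $g$ |
| II | totally indefinite quaternion algebra over $F$ | $3e_0$ | $2e_0$ divides $g$ |
| III | totally definite quaternion algebra over $F$ | $e_0$ | $2e_0$ divides $g$ |
| IV | division algebra over a CM-field $E$ | $e_0d^2$ | $e_0d^2$ divides $g$ |

For Type III, the Rosati involution is always the canonical involution of the quaternion algebra.

**(1.3)** Let $X$ be arbitrary again, and let $\varphi$ be principal. Then $O^\dagger=O$. By a *positive unit* we mean an element $s\in O^\times$ with $s^\dagger=s$ whose eigenvalues are positive. The principal polarizations of $X$ are the forms $\varphi_s(v,w)=\varphi(sv,w)$ with $s$ a positive unit; see [2], Chap. 5, or [9]. Hence $\pi(X)$ is the number of positive units modulo the equivalence
$$s\sim u^\dagger su\qquad(u\in O^\times).$$
The Rosati involution of $\varphi_s$ is $x\mapsto s^{-1}x^\dagger s$. If we take $\varphi_{s_0}$ instead of $\varphi$ as base point, then $\varphi_s$ is described by the unit $s_0^{-1}s$.

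**(1.4) Lemma.** *Suppose that $X$ is principally polarized and in none of the cases* (a), (b), (c). *Then the positive units form a free abelian group $U$ of rank $\rho-r$, the map $u\mapsto u^\dagger u$ is a homomorphism $O^\times\to U$, and $\pi(X)$ is the order of its cokernel. In particular $\pi(X)$ divides $2^{\rho-r}$.*

*Proof.* By (1.2) the symmetric elements of $D$ form a central subalgebra $F_1\times\cdots\times F_r$, a product of totally real fields of total degree $\rho$. So $U$ is the group of totally positive units of an order in this algebra, and its rank is given by Dirichlet's theorem. Since $U$ is central, $u\mapsto u^\dagger u$ is multiplicative and $u^\dagger su=s\cdot u^\dagger u$. The image contains $U^2$. $\square$

## §2. Isogenous abelian varieties with few endomorphisms.

**(2.1) Lemma.** *Let $Y=V_{\mathbb R}/\Lambda$ be simple, with principal polarization $\varphi$ and endomorphism ring $O$. For every $N\ge1$ there is a self-dual lattice $\Lambda_N\subset V$ such that $Y_N=V_{\mathbb R}/\Lambda_N$ satisfies, inside $D$,*
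$$\operatorname{End}(Y_N)\subset\mathbb Z+NO,\qquad \operatorname{Hom}(Y_N,Y)\subset NO,\qquad \operatorname{Hom}(Y,Y_N)\subset NO.$$

*Proof.* Write $\Lambda=\mathbb Zv\oplus\Lambda'\oplus\mathbb Zw$, where $\varphi(v,w)=1$ and $\Lambda'$ is orthogonal to $v$ and $w$. As $D$ is a division algebra, the map $x\mapsto xv$ is injective on $D$. So there is an integer $b\geq 1$ with $\{x\in D\mid xv\in\Lambda\}\subset b^{-1}O$. Put $n=bN$ and
$$\Lambda_N=\mathbb Z\,n^{-1}v\ \oplus\ \Lambda'\ \oplus\ \mathbb Z\,nw .$$
This lattice is self-dual.

If $x\Lambda_N\subset\Lambda_N$, then applying $x$ to $n^{-1}v$ shows that $(x-a)v\in n\Lambda$ for some $a\in\mathbb Z$. Hence $x-a\in NO$. If $x\Lambda_N\subset\Lambda$ then $xv\in n\Lambda$, so $x\in NO$. Finally, if $x\Lambda\subset\Lambda_N$ then $x^\dagger\Lambda_N\subset\Lambda$ by duality, and again $x\in NO$. $\square$

**(2.2)** We shall use the following theorem of Chevalley ([3], Théorème 1). If $U$ is a subgroup of the unit group of a number field and $n\ge1$, then there is an integer $N\geq 1$ such that every element of $U$ congruent to $1$ modulo $N$ is the $n$-th power of an element of $U$.

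**(2.3) Proposition.** *Let $Y$ be simple of Type I, of Type III, or of Type IV with $d=1$. Then $Y$ is isogenous to an abelian variety $Y'$ with $\pi(Y')=2^{e_0-1}$.*

*Proof.* We may assume that $Y$ is principally polarized. Let $O_F$ be the ring of integers of $F$, and $U_F$ its group of totally positive units. The order $R=O\cdot O_F$ is stable under $\dagger$, and $R\cap F=O_F$.

The set $\Gamma=\{\zeta\in R\mid\zeta^\dagger\zeta=1\}$ is finite, and $R/\mathbb Z$ is a free abelian group. So we can choose a prime $\ell$ such that $\pm1$ are the only elements of $\Gamma$ in $\mathbb Z+\ell R$. Let $M$ be the order of $(R/\ell R)^\times$. By (2.2) there is a multiple $N$ of $\ell$ such that every element of $U_F$ congruent to $1$ modulo $N$ is a $2Me_0$-th power in $U_F$. Take $Y'=Y_N$ as in (2.1), and let $U$ be its group of positive units.

Let $u\in\operatorname{End}(Y')^\times$, say $u\equiv a \bmod NR$ with $a\in\mathbb Z$. Then $s=u^\dagger u$ lies in $U_F$, and $s\equiv a^2\bmod NO_F$. Taking norms to $\mathbb Q$ gives $a^{2e_0}\equiv1\bmod N$. Hence $s^{e_0}\equiv1\bmod NO_F$. As $U_F$ is torsion-free, it follows that $s=\eta^{2M}$ with $\eta\in U_F$.

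Now $\zeta=u\eta^{-M}$ belongs to $\Gamma$, and $\zeta\equiv a\bmod \ell R$. Therefore $\zeta=\pm1$. This shows that $\eta^M=\pm u$ is an automorphism of $Y'$, so that $\eta^M\in U$ and $s\in U^2$. By (1.4) we obtain $\pi(Y')=[U:U^2]=2^{e_0-1}$. $\square$

## §3. Polarizations and class numbers.

**(3.1)** Let $(X,\varphi)$ be principally polarized. Define a subalgebra $Z=\prod Z_j$ of $D=\prod D_j$ as follows: $Z_j=D_j$ if $D_j$ is definite, and otherwise $Z_j$ is the centre of $D_j$. The restriction of $\dagger$ to $Z$ does not depend on $\varphi$. Let $\nu\colon D^\times\to Z^\times$ be the identity on the definite factors and the reduced norm on the others. It commutes with $\dagger$. We consider the algebraic $\mathbb Q$-groups
$$L=\operatorname{Ker}(\nu),\qquad H=\{h\in L\mid h^\dagger h=1\}.$$
The Lie algebra of $H$ is the space $\mathfrak h$ of the introduction, and $H(\mathbb R)$ is compact. Put
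$$O^1=O^\times\cap L(\mathbb Q),\qquad O_p^1=O_p^\times\cap L(\mathbb Q_p),\qquad K_p=O_p^\times\cap H(\mathbb Q_p),\qquad K=\prod_pK_p,$$
and define the class number
$$h(X,\varphi)=\#\,H(\mathbb Q)\backslash H(\mathbb A_f)/K .$$

The group $H$ is a product of Weil restrictions of groups of the following kinds: special orthogonal groups (from Types I and II), symplectic groups (from Type III) and special unitary groups (from Type IV). Those which are not semisimple are the norm one tori of CM-fields. They arise from Type I with $m_j=2$ and from Type II with $m_j=1$. We need three classical facts; see [13], Chapters 5–7, and [7].

(i) *Strong approximation.* The group $L(\mathbb Q)$ is dense in $L(\mathbb A_f)$. It is for this reason that the definite factors were removed.

(ii) *Hasse principle.* An $H$-torsor with points over all completions of $\mathbb Q$ is trivial.

(iii) *Tamagawa numbers.* Each of the above factors of $H$ has Tamagawa number 1 or 2.

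**(3.2) Proposition.** *We have $h(X,\varphi)\le C\,\pi(X)$.*

*Proof.* Choose representatives $h_i\in H(\mathbb A_f)$ of the double cosets. By strong approximation we can write $h_i=\gamma_i\kappa_i$ with $\gamma_i\in L(\mathbb Q)$ and $\kappa_i\in\widehat O^\times$. The equation $h_i^\dagger h_i=1$ gives
$$s_i:=\gamma_i^\dagger\gamma_i=(\kappa_i\kappa_i^\dagger)^{-1}.$$
The right hand side lies in $\widehat O^\times$, so $s_i$ is a positive unit. We show that at most $C$ of the $s_j$ are equivalent to a given $s_i$.

Suppose that $s_j=u^\dagger s_iu$ with $u\in O^\times$. Then $\delta_j=\gamma_ju^{-1}\gamma_i^{-1}$ satisfies $\delta_j^\dagger\delta_j=1$, and
$$h_j=\delta_j\,h_i\,\lambda_j,\qquad\text{where }\lambda_j=\kappa_i^{-1}u\kappa_j\in\widehat O^\times .$$
It follows that $\lambda_j^\dagger\lambda_j=1$, and that $\nu(\delta_j)=\nu(\lambda_j)^{-1}$ lies in the group
$$\{z\in Z^\times\cap\nu(\widehat O^\times)\mid z^\dagger z=1\}.$$
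This group is contained in an order of $Z$, so it is finite. Since $\dim Z\le 2g$, it has at most $C$ elements.

If $k$ is a second such index with $\nu(\delta_k)=\nu(\delta_j)$, then
$$h_k=(\delta_k\delta_j^{-1})\,h_j\,(\lambda_j^{-1}\lambda_k)\in H(\mathbb Q)\,h_j\,K,$$
so $k=j$. $\square$

**(3.3)** For an inequality in the other direction, let $P$ be the set of positive units in $O^1$. Call $s,s'\in P$ *equivalent at $p$* if $s'=\kappa^\dagger s\kappa$ for some $\kappa\in O_p^1$. Let $c_p(\varphi)$ be the number of classes for this relation. We say that $s$ and $s'$ are in the same *genus* if they are equivalent at all $p$.

**(3.4) Proposition.** *With $\varphi'$ running through the principal polarizations of $X$, we have*
$$\pi(X)\ \le\ 2^g\cdot\sup_{\varphi'}\prod_pc_p(\varphi')\cdot\sup_{\varphi'}h(X,\varphi').$$

*Proof.* Let $T$ be the group of those elements of $\nu(O^\times)$ which are central, symmetric and totally positive. It is free abelian of rank at most $g$, and it contains $\nu(s)$ for every positive unit $s$. If $\nu(u)\in T$ then $\nu(u^\dagger su)=\nu(u)^2\nu(s)$. Hence there are at most $2^g$ positive units $s_0$ such that every positive unit is equivalent to one with $\nu(s)=\nu(s_0)$ for one of these $s_0$. Taking $\varphi_{s_0}$ as base point, we are reduced to counting $O^1$-orbits in $P$.

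There are at most $\prod_p c_p(\varphi_{s_0})$ genera. After a second change of base point, it suffices to show that the genus of $1$ consists of at most $h(X,\varphi)$ orbits.

Let $s$ be in this genus, say $s=\kappa^\dagger\kappa$ with $\kappa\in\prod_pO_p^1$. The $H$-torsor $\{\gamma\in L\mid\gamma^\dagger\gamma=s\}$ has points over all $\mathbb Q_p$, and it has the real point $s^{1/2}$. So it has a rational point $\gamma$. Attach to $s$ the element $\gamma\kappa^{-1}\in H(\mathbb A_f)$.

Suppose that $s$ and $s'$ give the same double coset, say $\gamma'\kappa'^{-1}=\delta\gamma\kappa^{-1}\lambda$ with $\delta\in H(\mathbb Q)$ and $\lambda\in K$. Then
$$u=\gamma^{-1}\delta^{-1}\gamma'=\kappa^{-1}\lambda\kappa'$$
lies in $O^1$, and $s'=u^\dagger su$. $\square$

## §4. Estimates for the class number.

**(4.1)** We keep the notation of §3. Let $J$ be the Jacobson radical of $O_p$. Then $A=O_p/J$ is a product of at most $4g^2$ matrix algebras over finite fields, and $J^{4g^2}\subset pO_p$. We call $p$ *large* if it exceeds a suitable bound depending only on $g$, and *small* otherwise.

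If $p\nmid2\mathfrak d$ then the trace form on $O/pO$ is non-degenerate, so $J=pO_p$. In this case $O_p$ is a product of matrix algebras over unramified extensions of $\mathbb Z_p$. The involution interchanges some pairs of factors. On each remaining factor it is the adjoint involution of a unimodular symmetric, alternating or hermitian form.

**(4.2) Lemma.** *We have $c_p(\varphi)\le C$ for all $p$, and $c_p(\varphi)=1$ if $p\nmid2\mathfrak d$.*

*Proof.* Suppose that $p\nmid2\mathfrak d$, and let $s\in P$. We solve $s=\kappa^\dagger\kappa$ with $\kappa\in O_p^1$ factor by factor. Nothing is to be done on the factors that come from a definite $D_j$, and on a pair of interchanged factors the equation is trivially solvable. On the other factors, the classification of unimodular forms over unramified rings gives an invertible solution $\kappa$, because $\det(s)=1$.

In the symmetric and hermitian cases we can arrange that $\det(\kappa)=1$ by composing $\kappa$ with an isometry. In the alternating case $\det(\kappa)$ is the pfaffian norm of the component of $s$ in $D_j$. This is a square root of $1$ in the centre of $D_j$, and it equals $1$ because $s$ is positive. So $c_p(\varphi)=1$.

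For the general bound, let $s,s'\in P$ and put $q=s^{-1}s'$. This element is fixed by the involution $x\mapsto s^{-1}x^\dagger s$. If $q$ has a square root $\kappa\in O_p^1$ which is also fixed, then $\kappa^\dagger s\kappa=s\kappa^2=s'$. When $s\equiv s'\bmod p^3O_p$ we can take $\kappa=\exp(\frac12\log q)$. This bounds $c_p(\varphi)$ for small $p$.

Now let $p$ be large. Then such a square root exists as soon as $s\equiv s'\bmod J$, because $O_p^1\cap(1+J)$ is a pro-$p$ group. Let $B$ be the image of $O_p^1$ in $A^\times$, and let $\mathbb Z/2$ act on $B$ by $x\mapsto(x^\dagger)^{-1}$. We have shown that
$$c_p(\varphi)\le\#H^1(\mathbb Z/2,B).$$

The group $B$ is normal in $A^\times=\prod\mathrm{GL}_{n_i}(k_i)$. Hence for each $i$, either $B$ contains $\mathrm{SL}_{n_i}(k_i)$ or its $i$-th projection is central. Let $B_0$ be the product of the groups $\mathrm{SL}_{n_i}(k_i)$ contained in $B$. Then $B/B_0$ embeds in $\prod k_i^\times$, so its $H^1$ has at most $2^{4g^2}$ elements. By the classification of forms over finite fields, the same bound holds for the $H^1$ of $B_0$ twisted by any cocycle of $B$. The exact sequence of non-abelian cohomology now gives $\#H^1(\mathbb Z/2,B)\le C$. $\square$

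**(4.3)** Let $\omega$ be an invariant differential form of top degree on $H$ that takes the value $\pm1$ on a basis of $\mathfrak h\cap O$. It defines Haar measures on $H(\mathbb R)$ and on each $H(\mathbb Q_p)$, which we denote by $\operatorname{vol}$. Put $\mathfrak h_p=(\mathfrak h\cap O)\otimes\mathbb Z_p$.

**(4.4) Lemma.** *For all $p$ we have $C^{-1}\le\operatorname{vol}(K_p)\le C$.*

*Proof.* The subgroup $K_p\cap(1+p^2O_p)=\exp(p^2\mathfrak h_p)$ has volume $p^{-2\dim H}$ and index at most $p^{8g^2}$ in $K_p$. This settles the small primes.

Let $p$ be large. Since $J^{4g^2}\subset pO_p$, the exponential maps $\mathfrak h_p\cap J$ bijectively onto $K_p\cap(1+J)$. Its Jacobian $\det\big((1-e^{-\operatorname{ad}x})/\operatorname{ad}x\big)$ is a unit. Writing $\overline K$ and $\overline{\mathfrak h}$ for the images of $K_p$ and $\mathfrak h_p$ in $A$, we get
$$\operatorname{vol}(K_p)=\#\overline K\,/\,\#\overline{\mathfrak h}.\tag{1}$$
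We shall identify $\overline K$ and $\overline{\mathfrak h}$ with the rational points and the Lie algebra of one smooth group over $\mathbb F_p$.

By Azumaya's form of the Wedderburn–Malcev theorem [1], $O_p$ contains a subalgebra $S_0$ which is a product of matrix algebras over unramified extensions of $\mathbb Z_p$ and satisfies $S_0/pS_0=A$. The pro-$p$ group $1+J$ permutes such subalgebras transitively. As $p$ is odd, one of them is stable under $\dagger$, and we choose that one.

Let $I\subset O_p$ be the ideal of elements whose components in the definite factors of $D$ vanish. Its image in $A$ is a direct factor of $A$. Let $S$ be the corresponding factor of $S_0$, with identity element $e$. The idempotent $e$ lies in $I+J$, hence in $I$; so $S\subset I$. Let $U_S$ be the unitary group scheme of $(S,\dagger)$ over $\mathbb Z_p$. It is smooth, and we map it to the units of $O_p$ by $\sigma\mapsto\sigma+1-e$.

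After an unramified extension, $S$ becomes a product of split matrix algebras, with determinants $\det_i$ and traces $\operatorname{tr}_i$. The group $U_S$ becomes a product of orthogonal, symplectic and general linear groups. Over $\overline{\mathbb Q}_p$, each component of the reduced norm of a non-definite $D_j$ restricts to a monomial $\prod_i\det_i^{a_i}$ with $0\le a_i\le2g$. The corresponding component of the reduced trace restricts to $\sum_ia_i\operatorname{tr}_i$.

Let $U_1\subset U_S$ be the common kernel of these monomials. They are permuted by the Galois group, so $U_1$ is defined over $\mathbb Z_p$. The determinants map $U_S$ smoothly onto a form of $\mathbb G_m^a\times\mu_2^b$, and $U_1$ is the preimage of a subgroup of multiplicative type defined by equations with bounded exponents. Since $p$ is large, $U_1$ is therefore smooth, and its special fibre has at most $C$ components.

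By smoothness, $\overline K$ contains $U_1(\mathbb F_p)$, and $\overline{\mathfrak h}$ contains $\operatorname{Lie}(U_1)\otimes\mathbb F_p$. Conversely, $K_p\subset1+I$, so every element of $K_p$ can be written as $\sigma j$ with $\sigma\in U_S(\mathbb Z_p)$ and $j\in1+J$. The eigenvalues of $j$ reduce to $1$. Hence all our monomials take the value $1$ on the reduction of $\sigma$. This proves that $\overline K=U_1(\mathbb F_p)$. The same argument with traces gives $\overline{\mathfrak h}=\operatorname{Lie}(U_1)\otimes\mathbb F_p$.

If $n$ is the relative dimension of $U_1$, then $(p-1)^n\le\#U_1(\mathbb F_p)\le C(p+1)^n$. The lemma follows from (1). $\square$

**(4.5) Proposition.** *For every $\varepsilon>0$ there is a constant $c=c(g,\varepsilon)$ such that*
$$c^{-1}\mathfrak d^{-\varepsilon}\Delta^{1/2}\le h(X,\varphi)\le c\,\mathfrak d^{\varepsilon}\Delta^{1/2}.$$

*Proof.* Let $\mathcal L(s)=\prod_p\mathcal L_p(s)$ be the Artin $L$-function of the character group of $H$. It is a product of quotients $\zeta_{E'}/\zeta_{F'}$, one for each torus factor of $H$, where $E'$ is the CM-field in question and $F'$ its real subfield. The definition of the Tamagawa number $\tau(H)$ gives the mass formula
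$$\sum_i\frac1{\#\big(H(\mathbb Q)\cap h_iKh_i^{-1}\big)}=\frac{\tau(H)\,\mathcal L(1)}{\operatorname{vol}H(\mathbb R)\cdot\prod_p\mathcal L_p(1)\operatorname{vol}(K_p)},$$
where the $h_i$ represent the double cosets. By Minkowski's theorem the left hand side lies between $h(X,\varphi)/C$ and $h(X,\varphi)$. By (3.1) we have $1\le\tau(H)\le C$.

The volume of $H(\mathbb R)$ is $\Delta^{-1/2}$ times its Riemannian volume for the metric $\operatorname{tr}(x^\dagger x)$. This Riemannian volume takes only finitely many values for given $g$, since $H(\mathbb R)$ is a product of compact classical groups acting on $V_{\mathbb R}$ through standard and trivial representations.

If $p\nmid2\mathfrak d$, then by (4.1) the group $K_p$ is the group of $\mathbb Z_p$-points of a connected reductive model of $H$ with Lie algebra $\mathfrak h_p$. The orders of the finite classical groups give $\mathcal L_p(1)\operatorname{vol}(K_p)=1+O(p^{-2})$, with an implied constant depending only on $g$. For every $p$ this factor lies between $C^{-1}$ and $C$, by (4.4). The number of primes dividing $\mathfrak d$ is $o(\log\mathfrak d)$, so the infinite product and its inverse are $O(\mathfrak d^{\varepsilon})$.

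Finally, the fields $E'$ have degree at most $2g$ and are unramified outside $2\mathfrak d$. Their discriminants are therefore at most $C\mathfrak d^C$. By the Brauer–Siegel theorem for fields of bounded degree ([8], Chap. XVI), both $\mathcal L(1)$ and $\mathcal L(1)^{-1}$ are $O(\mathfrak d^\varepsilon)$. $\square$

**(4.6) Lemma.** *Replacing $\varphi$ by another principal polarization of $X$ changes $\Delta$ by a factor at most $C$.*

*Proof.* Let $O^-$ be the lattice of $\dagger$-skew elements of $O$. For $\varphi_s$ the corresponding lattice is $s^{-1}O^-$. These two lattices have the same discriminant up to sign, because $x\mapsto s^{-1}xs^{-1}$ is an automorphism of $O^-$.

Let $\operatorname{pr}\colon D\to Z$ be the orthogonal projection for the form $\operatorname{tr}(xy)$. It commutes with $\dagger$, and its kernel on $O^-$ is $\mathfrak h\cap O$. Therefore
$$|\operatorname{disc}(O^-)|=\Delta\cdot|\operatorname{disc}(\operatorname{pr}O^-)|.$$
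The lattice $M$ of skew elements of $\operatorname{pr}(O)$ does not depend on the polarization. Applying $\operatorname{pr}$ to elements $x-x^\dagger$ shows that $2M\subset\operatorname{pr}(O^-)\subset M$. The lemma follows. $\square$

## §5. Simple abelian varieties of Type IV.

**(5.1) Lemma.** *If $X$ is simple, principally polarized and of Type IV with $d\ge3$, then $\mathfrak d\le C\Delta^C$.*

*Proof.* We have $D\otimes\mathbb C\cong(M_d(\mathbb C)\times M_d(\mathbb C))^{e_0}$, and $\mathfrak h\otimes\mathbb C\cong\mathfrak{sl}_d^{\,e_0}$ is embedded by the standard representations and their duals. For $d\ge3$ these are pairwise non-isomorphic. So $\mathfrak h$ generates $D$ as an algebra.

By reduction theory, the integral lattice $\mathfrak h\cap O$ has a basis of elements with $\operatorname{tr}(x^\dagger x)\le C\Delta$. The products of at most $4g^2$ basis elements span $D$, and the norm $\operatorname{tr}(x^\dagger x)^{1/2}$ is submultiplicative. Thus $O$ has a sublattice of finite index whose discriminant is at most $C\Delta^C$ in absolute value. $\square$

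**(5.2)** Let $g=md^2$ with $m$ and $d$ odd and $d\ge3$. Put $E=\mathbb Q(\sqrt{-3})$. For a prime $p\equiv1\bmod3$, let $D(p)$ be the central division algebra over $E$ with invariants $1/d$ and $-1/d$ at the two primes above $p$, and $0$ elsewhere. By [10], §21, it has an involution $\dagger$ which becomes the conjugate transpose under an isomorphism $D(p)\otimes_{\mathbb Q}\mathbb R\cong M_d(\mathbb C)$.

That $D(p)$ occurs as an endomorphism algebra in dimension $g$ is a special case of Shimura's results [16]. We need a refinement that also controls the order and the polarization.

**(5.3) Proposition.** *There is a simple principally polarized abelian variety $X(p)$ of dimension $g$ whose endomorphism ring is a maximal order in $D(p)$.*

*Proof.* Write $D=D(p)$, and let $V=D^m$ as a left $D$-module. Choose a symmetric element $a_1\in D$ of signature $(d-1,1)$, and put $a_2=\cdots=a_m=1$. Then
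$$\psi(x,y)=\sum_i\operatorname{Trd}_{D/E}(x_ia_iy_i^\dagger)$$
is a non-degenerate hermitian form on the $g$-dimensional $E$-space $V$, and $\psi(bx,y)=\psi(x,b^\dagger y)$ for $b\in D$. Since $g$ is odd, we may multiply $\psi$ by a positive rational number so that its determinant is a square up to sign. Put $\varphi=\operatorname{Tr}_{E/\mathbb Q}(\psi/\sqrt{-3})$. This form is alternating, and an $O_E$-lattice is self-dual for $\varphi$ if and only if it is unimodular for $\psi$.

*The complex structure.* The group of $D$-linear isometries of $V_{\mathbb R}$ is $\mathrm U(md-1,1)$. For a suitable choice of sign, its element $J_0=\pm\operatorname{diag}(i,\ldots,i,-i)$ is a complex structure for which $\varphi$ is a Riemann form. The same holds for all conjugates of $J_0$.

These conjugates span a non-central ideal of $\mathfrak u(md-1,1)$, which must contain $\mathfrak{su}(md-1,1)$. As a representation of the latter, $V_{\mathbb C}$ is the sum of $d$ copies of the standard representation and $d$ copies of its dual. Since $md\ge3$, its commutant has dimension $2d^2$, and so equals $D\otimes\mathbb C$.

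Hence each of the countably many elements of $\operatorname{End}_{\mathbb Q}(V)\setminus D$ commutes only with a proper real analytic subset of the conjugacy class of $J_0$. This class is connected, so we can choose a complex structure outside all these subsets. With it, every lattice in $V$ gives an abelian variety with endomorphism algebra $D$. Such a variety is simple.

*The lattice.* Let $R$ be a maximal order of $D$. The lattice $R^m$ is self-dual at almost all primes. It therefore suffices to find, for each prime $q$, a self-dual lattice in $V_q=V\otimes\mathbb Q_q$ which is stable under some maximal order of $D_q=D\otimes\mathbb Q_q$.

Suppose that $q$ splits in $E$. Then $D_q=D'\times D''$, the factors being interchanged by $\dagger$. Correspondingly $V_q=V'\oplus V''$ is a sum of two isotropic spaces in duality. Take a lattice in $V'$ stable under a maximal order of $D'$, and add its dual in $V''$.

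Suppose that $q$ does not split. Then $D_q=\operatorname{End}(W)$ for a hermitian space $W$ of dimension $d$ over $E_q$, whose form is determined up to a factor in $\mathbb Q_q^\times$. By Morita equivalence, $V_q\cong W\otimes W'$ for a hermitian space $W'$ of dimension $md$. It is enough to find unimodular lattices in $W$ and in $W'$: their tensor product is unimodular and is stable under the endomorphism ring of the first lattice, which is a maximal order.

If $q=3$, such lattices exist, because hermitian forms can be diagonalized and $3$ is a norm from $E_3$. If $q$ is inert, a hermitian space has a unimodular lattice exactly when its determinant has even valuation; see [15], Chap. 10. As $d$ is odd, we can scale $W$ to achieve this. Then
$$\det(V_q)=\det(W)^{md}\det(W')^d$$
shows that $\det(W')$ has even valuation as well. $\square$

## §6. Proof of the main results.

**(6.1)** We begin with part (i) of (0.1). We may assume that all $Y_j$ are principally polarized and that $X=\prod Y_j^{m_j}$, with the product polarization $\varphi$. Let $Y=Y_1$ be a factor responsible for (a), (b) or (c), and write $X=Y\times X'$.

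For $N=3^n$ put $X_N=Y_N\times X'$, with $Y_N$ as in (2.1). These varieties are principally polarized by the same form $\varphi$ on the same space $V$, so they all have the same group $H$. Write $K$ and $K_N$ for the compact open subgroups of $H(\mathbb A_f)$ attached to $X$ and $X_N$.

By (2.1) we have $\operatorname{End}(X_N)\subset\operatorname{End}(X)$. Moreover, every endomorphism of $X_N$ is congruent modulo $N\operatorname{End}(X)$ to a block diagonal matrix whose first block is an integer. In particular $K_N\subset K$. The group $\Gamma=H(\mathbb Q)\cap K$ is finite, and $\Gamma\backslash K/K_N$ injects into $H(\mathbb Q)\backslash H(\mathbb A_f)/K_N$. So (3.2) gives
$$\pi(X_N)\ \ge\ C^{-1}\,[K:K_N].$$

It remains to see that this index tends to infinity. We choose a subgroup $H'\subset H$ of positive dimension as follows.

- If $m_1\ge2$, let $H'$ be the group of matrices $\left(\begin{smallmatrix}a&b\\-b&a\end{smallmatrix}\right)$ with scalar entries and $a^2+b^2=1$, acting on $Y$ and on a second copy of $Y$ in $X'$.
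- If $m_1=1$, let $H'$ be the factor of $H$ in $D_1$. It has dimension $e_0$ in case (b) and $e_0(d^2-1)$ in case (c).

In both cases $K'=H'(\mathbb Q_3)\cap K$ is infinite. On the factors on which $H'$ acts, an element of $K'\cap K_N$ is congruent modulo $3^n$ to a scalar $a$ with $a^2\equiv1$, that is, to $\pm1$. Hence $[K':K'\cap K_N]\to\infty$ as $n\to\infty$. This proves (i).

**(6.2)** Suppose that $X$ is in none of the cases (a), (b), (c). By (1.4) we have $\pi\le2^{\rho-r}$ on its isogeny class. Choose $Y_j'\sim Y_j$ as in (2.3). The endomorphism ring of $\prod Y_j'$ is $\prod\operatorname{End}(Y_j')$, so by (1.3)
$$\pi\Big(\prod_j Y_j'\Big)=\prod_j\pi(Y_j')=\prod_j2^{\rho(Y_j)-1}=2^{\rho-r}.$$
Theorem (0.1) is now proved.

**(6.3)** The lower bound in (0.3) follows from (3.2) and (4.5). For the upper bound we use (3.4). By (4.2), the product $\prod_pc_p(\varphi')$ is $O(\mathfrak d^\varepsilon)$. By (4.5) and (4.6), we have $h(X,\varphi')=O(\mathfrak d^\varepsilon\Delta^{1/2})$. Both estimates hold for all principal polarizations $\varphi'$ of $X$, with constants depending only on $g$ and $\varepsilon$. This proves (0.3).

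**(6.4)** We turn to (0.2). Let $g$ be odd and square-free. By the table in (1.2), a simple abelian variety of dimension $g$ is of Type I, or of Type IV with $d=1$, and it has $\rho=e_0\le g$. So $\pi\le2^{g-1}$ by (0.1). There exist simple abelian varieties of Type I with $e_0=g$, by [16], Theorem 5. By (0.1) the value $2^{g-1}$ is attained in the isogeny class of any of them. This proves (i).

**(6.5)** A principally polarized complex abelian variety has a specialization over $\overline{\mathbb Q}$ with the same endomorphism ring; see [12], §1. Specialization respects the Rosati involution, so by (1.3) it does not change $\pi$. For (ii) and (iii) it therefore suffices to find examples over $\mathbb C$.

If $g$ is even, there is a simple abelian variety of Type II and dimension $g$, again by [16], Theorem 5. If $g$ is odd and not square-free, write $g=md^2$ with $d\ge3$. Then the variety $X(7)$ of (5.3) is simple and in case (c). Either way, (ii) follows from (0.1).

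For (iii), consider the varieties $X(p)$ as $p$ runs through the primes congruent to $1$ modulo $3$. The algebra $D(p)$ is ramified above $p$, so by (4.1) the discriminant $\mathfrak d$ of $\operatorname{End}(X(p))$ is divisible by $p$. Combining (5.1) with the lower bound in (0.3), for a sufficiently small $\varepsilon$, we obtain
$$\pi\big(X(p)\big)\ \ge\ C^{-1}\,\mathfrak d^{1/C}\ \ge\ C^{-1}\,p^{1/C}.$$
This tends to infinity with $p$, which finishes the proof of (0.2). $\square$

## References.

[1] G. Azumaya, *On maximally central algebras*, Nagoya Math. J. **2** (1951), 119–150.

[2] C. Birkenhake and H. Lange, *Complex abelian varieties*, 2nd edition, Springer-Verlag, Berlin (2004).

[3] C. Chevalley, *Deux théorèmes d'arithmétique*, J. Math. Soc. Japan **3** (1951), 36–44.

[4] T. Hayashida, *A class number associated with the product of an elliptic curve with itself*, J. Math. Soc. Japan **20** (1968), 26–43.

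[5] T. Hayashida and M. Nishi, *Existence of curves of genus two on a product of two elliptic curves*, J. Math. Soc. Japan **17** (1965), 1–16.

[6] T. Ibukiyama, T. Katsura and F. Oort, *Supersingular curves of genus two and class numbers*, Compositio Math. **57** (1986), 127–152.

[7] M. Kneser, *Lectures on Galois cohomology of classical groups*, Tata Institute of Fundamental Research, Bombay (1969).

[8] S. Lang, *Algebraic number theory*, 2nd edition, Springer-Verlag, New York (1994).

[9] H. Lange, *Abelian varieties with several principal polarizations*, Duke Math. J. **55** (1987), 617–628.

[10] D. Mumford, *Abelian varieties*, 2nd edition, Oxford Univ. Press, Oxford (1974).

[11] M. S. Narasimhan and M. V. Nori, *Polarisations on an abelian variety*, Proc. Indian Acad. Sci. Math. Sci. **90** (1981), 125–128.

[12] R. Noot, *Abelian varieties – Galois representations and properties of ordinary reduction*, Compositio Math. **97** (1995), 161–171.

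[13] V. Platonov and A. Rapinchuk, *Algebraic groups and number theory*, Academic Press, Boston (1994).

[14] V. Rotger, *Quaternions, polarizations and class numbers*, J. reine angew. Math. **561** (2003), 177–197.

[15] W. Scharlau, *Quadratic and Hermitian forms*, Springer-Verlag, Berlin (1985).

[16] G. Shimura, *On analytic families of polarized abelian varieties and automorphic functions*, Ann. of Math. **78** (1963), 149–192.
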